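\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title[Pointwise Polynomiality for the Gelfand Measure]{An Elementary Proof of Pointwise Polynomiality for the Gelfand Measure}
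\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xiong showed that every polynomial in the corner power sums of a
partition is annihilated by a power of the signed up--down difference
operator \(D\). They computed the highest difference and deduced a Gelfand
analogue of Stanley's polynomiality theorem. Their arguments use the
infinite wedge or a vertex operator. We give a short proof from first
principles. Commutation with \(D\) is a sum of two commuting derivations.
On a corner sum their product acts as a second difference, and a high
power of either one gives zero. The binomial theorem then yields both the
nilpotence and the highest difference. We obtain the same degree bounds
and constants, for every inner diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write \(f^\lambda\) for the number of standard tableaux of shape
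\(\lambda\). The weights \((f^\lambda)^2\) and \(f^\lambda\) on the
partitions of \(n\) define, after normalization, the Plancherel and
Gelfand measures. Settling a conjecture of Han \cite{Han}, Stanley
\cite{StanleyHooks} showed that symmetric functions of squared hook
lengths, contents and shifted parts have Plancherel averages that are
polynomial in \(n\). Further proofs and extensions are due to Olshanski
\cite{Olshanski} and to Han and Xiong \cite{HXold}.

The Gelfand counterpart was recently found by Han and Xiong \cite{HX}.
It concerns the operator
\begin{equation}\label{eq:D}
 Dg(\lambda)=\sum_{\lambda^+}\bigl(g(\lambda^+)-g(\lambda)\bigr)
       +\sum_{\lambda^-}\bigl(g(\lambda)-g(\lambda^-)\bigr),
\end{equation}
where \(g\) is a complex function on partitions, \(\lambda^+\) has one box
more than \(\lambda\), and \(\lambda^-\) has one box fewer. Their main
theorem says that a power of \(D\) kills each of Stanley's statistics at
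every partition, and it evaluates the highest difference. The sums with
weight \(f^\lambda\) therefore have an exponential generating function
of the form \(P(x)e^{x+x^2/2}\), with \(P\) a polynomial.

We prove this theorem using only the elementary combinatorics of Young
diagrams and one determinant. The statements in this introduction are
those of \cite{HX}; our contribution is the proof.

\subsection{Diagrams and corner polynomials}

A partition \(\lambda\) has size \(|\lambda|\), length \(\ell(\lambda)\)
and conjugate \(\lambda'\), and \(\lambda_i=0\) for \(i>\ell(\lambda)\).
Its box \(\square=(i,j)\) has content \(c(\square)=j-i\) and hook length
\(h_\lambda(\square)=\lambda_i-j+\lambda'_j-i+1\). The number of ways to
grow \(\mu\) into \(\lambda\) one box at a time is \(f^{\lambda/\mu}\).
With \(0^0=1\), set
\[
 C_k(\lambda)=\sum_{\square\in\lambda}c(\square)^k,\qquad
 \cH_r(\lambda)=\sum_{\square\in\lambda}h_\lambda(\square)^{2r}
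 \qquad(k,r\ge0).
\]

\begin{definition}[Corner sums and weights]\label{def:corner}
Let \(X(\lambda)\) be the set of contents of the addable boxes of
\(\lambda\), and \(Y(\lambda)\) that of the removable boxes. For
\(\psi:\Z\to\C\) put
\[
 Q_\psi(\lambda)=\sum_{u\in X(\lambda)}\psi(u)-\sum_{u\in Y(\lambda)}\psi(u),
 \qquad q_d=Q_{z^d}.
\]
A corner polynomial is a polynomial expression in \(q_2,q_3,\ldots\),
where \(q_d\) has weight \(d\). If all monomials of \(A\) have weight at
most \(w\), then \(\varepsilon_w(A)\) denotes the value of its
weight-\(w\) part at \(q_d=a_d\), where
\[
 a_{2r}=\binom{2r}{r},\qquad a_{2r+1}=0\qquad(r\ge0).
\]
\end{definition}

We shall see that \(q_0=1=a_0\) and \(q_1=0=a_1\), so \(q_0\) and \(q_1\)
may also be allowed in such expressions. We write \(\one\) for the constant
function \(1\), \(I\) for the identity operator, \(\sM_g\) for
multiplication by \(g\), and \(\ad_DT=[D,T]=DT-TD\). For \(g\ne0\), the
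\(D\)-degree \(\deg_Dg\) is the largest \(R\) with \(D^Rg\ne0\), when it
exists; also \(\deg_D0=-\infty\).

\subsection{Generating functions and highest differences}

The first statement converts nilpotence into a generating function.

\begin{theorem}[Transfer to a fixed inner diagram; {\cite[Theorem~1.2]{HX}}]
\label{thm:transfer}
If \(D^{R+1}g=0\), then for every partition \(\mu\),
\[
 \sum_{n\ge0}\frac{x^n}{n!}
 \sum_{\substack{\lambda\supseteq\mu\\|\lambda/\mu|=n}}f^{\lambda/\mu}g(\lambda)
 =P_{\mu,g}(x)\,e^{x+x^2/2},
\]
where
\begin{equation}\label{eq:P}
 P_{\mu,g}(x)=\sum_{\eta\subseteq\mu}
   \frac{f^{\mu/\eta}x^{|\mu/\eta|}}{|\mu/\eta|!}
   \sum_{j=0}^R(D^jg)(\eta)\frac{x^j}{j!}.
\end{equation}
In particular \(\deg P_{\mu,g}\le|\mu|+R\).
\end{theorem}

The main theorem supplies the nilpotence. We state it together with its
operator form and its parity refinement.

\begin{theorem}[Pointwise polynomiality;
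{\cite[Theorems~1.3, 5.4 and Corollary~5.3]{HX}}]\label{thm:main}
Let \(A\) be a corner polynomial of weight at most \(w\), and let \(\mu\)
be a partition of \(m\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item One has \(\ad_D^w\sM_A=w!\,\varepsilon_w(A)I\) and
\(\ad_D^{w+1}\sM_A=0\). Consequently
\[
 D^wA=w!\,\varepsilon_w(A)\one,\qquad D^{w+1}A=0.
\]
\item The coefficient of \(x^{m+w}\) in \(P_{\mu,A}\) is
\(f^\mu\varepsilon_w(A)/m!\). When \(\varepsilon_w(A)\ne0\), one has
\(\deg_DA=w\) and \(\deg P_{\mu,A}=m+w\).
\item For \(B\) of weight at most \(v\), one has
\(\varepsilon_{w+v}(AB)=\varepsilon_w(A)\varepsilon_v(B)\).
If \(G=\prod_iQ_{\psi_i}\), where the polynomial \(\psi_i\) has degree
\(d_i\) and leading coefficient \(b_i\), and if \(d=\sum_id_i\), then
\[
 D^dG=d!\prod_ib_ia_{d_i}\,\one,\qquad
 \deg_DG\le2\sum_i\lfloor d_i/2\rfloor\le d.
\]
\item For a partition \(\nu\), the function
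\(F_{\nu,\mu}=\prod_{i=1}^{\ell(\nu)}\bigl(C_{2\nu_i}-C_{2\nu_i}(\mu)\bigr)\)
has \(D\)-degree exactly \(R=2|\nu|+2\ell(\nu)\), and
\[
 D^RF_{\nu,\mu}=R!\prod_{i=1}^{\ell(\nu)}\frac{(2\nu_i)!}{(\nu_i+1)!^2}\,\one .
\]
\end{enumerate}
\end{theorem}

\subsection{Stanley's statistics and hook sums}

For \(|\lambda|=N\), let \(\boldsymbol h_\lambda\) list the squared hook
lengths, \(\boldsymbol c_\lambda\) the contents, and
\(\boldsymbol a_\lambda\) the shifted parts \(\lambda_i+N-i\),
\(1\le i\le N\). Let \(p_\nu\) denote a product of power sums.

\begin{theorem}[The Gelfand form of Stanley's theorem; {\cite[Theorem~1.5]{HX}}]
\label{thm:stanley}
Let \(F\) be a finite rational linear combination of products
\(p_\nu(\boldsymbol h)p_\kappa(\boldsymbol c)p_\rho(\boldsymbol a)\), and put
\(g_F(\lambda)=F(\boldsymbol h_\lambda;\boldsymbol c_\lambda;\boldsymbol a_\lambda)\).
Let \(\mathfrak w(F)\) be the largest value of
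\[
 2|\nu|+2\ell(\nu)+|\kappa|+2\ell(\kappa)+2|\rho|+2\ell(\rho)
\]
among the products that occur, with \(\mathfrak w(0)=0\). Then
\(D^{\mathfrak w(F)+1}g_F=0\). For every \(\mu\),
Theorem~\ref{thm:transfer} applies with \(R=\mathfrak w(F)\) and gives
\(P_{\mu,g_F}\in\Q[x]\) of degree at most \(|\mu|+\mathfrak w(F)\).
\end{theorem}

This includes the degree bound for symmetric functions of the squared
hook lengths alone. For products of hook sums the bound is attained.

\begin{theorem}[Highest hook differences; {\cite[Theorem~1.6]{HX}}]
\label{thm:hook}
For a partition \(\mu\) and integers \(r_1,\ldots,r_s\ge0\), the function
\(F^{\mathrm h}=\prod_i\bigl(\cH_{r_i}-\cH_{r_i}(\mu)\bigr)\) has
\(D\)-degree exactly \(R=\sum_i(2r_i+2)\), and
\[
 D^RF^{\mathrm h}=R!\prod_i\beta_{r_i}\,\one,\qquad
 \beta_r=\frac1{2(r+1)^2}\binom{2r}{r}\binom{2r+2}{r+1}.
\]
\end{theorem}

The paper \cite{HX} goes on to explicit factorial coefficients and to
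limit laws. We do not reprove those results.

\subsection{Method, earlier work and organization}

Let \(\sU\) and \(\sL\) be the up and down operators of Young's lattice.
Since \(D=\sU-\sL-I\), we can split
\[
 \ad_D=\partial_++\partial_-,\qquad
 \partial_+T=[\sU,T],\qquad \partial_-T=[T,\sL].
\]
These two derivations commute. Write \(\sQ_\psi\) for multiplication by
\(Q_\psi\), and \(\Delta\) for the central second difference. We prove that
\begin{equation}\label{eq:two-identities}
 \partial_+\partial_-\sQ_\psi=\sQ_{\Delta\psi},\qquad\qquad
 \partial_+^j\sQ_\psi=\partial_-^j\sQ_\psi=0
 \quad\text{for }j\ge\max\{1,\deg\psi\}.
\end{equation}
For \(\deg\psi=d\), these identities leave only the middle term in the
binomial expansion of \((\partial_++\partial_-)^d\sQ_\psi\). This is the
source of the constant \(\binom d{d/2}\).

Two derivations of this highest commutator appear in \cite{HX}. The first
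represents \(D\) and \(\sQ_\psi\) by normally ordered fermionic operators
on the infinite wedge. It then extracts the constant from the cocycle of
the resulting projective representation, quoted from \cite{BO}. The second
quotes the vertex operator of Lascoux and Thibon \cite{LT} and its
commutation rule. The generating function in Theorem~\ref{thm:stanley}
can also be obtained from characters and M\'eliot's formula \cite{Meliot},
as explained in \cite[Section~1.3]{HX}.

The identities \eqref{eq:two-identities} are implicit in the rule of
\cite{LT}, and the idea that commutators lower a polynomial degree is
taken from \cite{HX}. The simplification is that each identity has a
direct proof of a few lines, and that nothing else about the
representation is needed. The first comes from exchanging the addition and
the removal of a box. The second involves motion in one direction only,
so it can be checked with finitely many rows, where there is no normal
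ordering and no cocycle. The ingredients of these two checks are
classical, and we credit them where they occur. No result from the
literature is assumed in the proofs.

Section~\ref{sec:prelim} records two facts about corners.
Section~\ref{sec:commutators} proves \eqref{eq:two-identities} and
evaluates the highest commutator. Section~\ref{sec:products} deduces
Theorems~\ref{thm:transfer} and~\ref{thm:main}, and
Section~\ref{sec:hooks} deduces Theorems~\ref{thm:stanley}
and~\ref{thm:hook}. Section~\ref{sec:conclusion} shows that the same
commutators give Stanley's original theorem.

\section{Corner sums and the up--down relation}\label{sec:prelim}

\subsection{Rows and boxes}

For a function \(\psi\) on \(\Z\), put
\[
 \delta\psi(z)=\psi(z+1)-\psi(z),\qquad
 \Delta\psi(z)=\psi(z+1)-2\psi(z)+\psi(z-1).
\]
The next lemma is the familiar passage between corners, rows and
contents; compare \cite[Sections~2 and~6]{Olshanski} and
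\cite[Lemma~6.3]{HXold}.

\begin{lemma}[Row and box formulas]\label{lem:rows}
For any \(\psi:\Z\to\C\) and \(n\ge\ell(\lambda)\),
\begin{align}
 Q_\psi(\lambda)&=\psi(-n)+\sum_{i=1}^n\delta\psi(\lambda_i-i)
       \label{eq:rows}\\
 &=\psi(0)+\sum_{\square\in\lambda}\Delta\psi(c(\square)).
       \label{eq:boxes}
\end{align}
In particular \(q_0=1\), \(q_1=0\) and \(q_2(\lambda)=2|\lambda|\).
\end{lemma}
\begin{proof}
As \(\lambda_{n+1}=0\), the right side of \eqref{eq:rows} equals
\[
 \psi(\lambda_1)+\sum_{i=1}^n\bigl(\psi(\lambda_{i+1}-i)-\psi(\lambda_i-i)\bigr).
\]
The first term belongs to the addable box in row \(1\). The \(i\)th
summand is zero if \(\lambda_{i+1}=\lambda_i\). Otherwise it accounts for
the addable box in row \(i+1\) and the removable box in row \(i\).
This proves \eqref{eq:rows}. That expression equals \(\psi(0)\) at the
empty partition. Adding a box of content \(c\) increases it by
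\(\delta\psi(c)-\delta\psi(c-1)=\Delta\psi(c)\), which gives
\eqref{eq:boxes}.
\end{proof}

\subsection{Weighted additions}

An operator will mean a matrix indexed by partitions with finitely many
nonzero entries in each row and each column. Operators form an algebra
closed under transposition. They act on functions by
\((Tg)(\lambda)=\sum_\rho T_{\lambda\rho}g(\rho)\), and they preserve
finite support. For \(\varphi:\Z\to\C\) define
\[
 (\sU_\varphi g)(\lambda)=\sum_{\lambda^+}\varphi(c(\lambda^+/\lambda))\,g(\lambda^+),
 \qquad \sU=\sU_1,\qquad
 (\sL g)(\lambda)=\sum_{\lambda^-}g(\lambda^-).
\]
Thus \(\sL\) is the transpose of \(\sU\). Since
\(|X(\lambda)|-|Y(\lambda)|=q_0=1\), definition \eqref{eq:D} reads
\(D=\sU-\sL-I\).

The following identity is Stanley's relation for differential posets
\cite{StanleyDiff} with a weight attached to the added box, and it has the
same proof. It is a form of the standard relations between box-adding and
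box-removing operators on Fock space \cite{Tingley}. Content weights of
this kind also occur in Kerov's operators \cite{Okounkov}.

\begin{lemma}[Weighted up--down relation]\label{lem:updown}
One has \([\sU_\varphi,\sL]=\sQ_\varphi\). In particular \([\sU,\sL]=I\).
\end{lemma}
\begin{proof}
The \((\lambda,\rho)\) entry of \(\sU_\varphi\sL\) sums over the ways of
going from \(\lambda\) to \(\rho\) by adding a box and then removing one.
For \(\sL\sU_\varphi\) the removal comes first. In both cases the weight is
\(\varphi\) at the content of the added box.

If \(\rho\ne\lambda\), both entries vanish unless \(\rho\setminus\lambda\)
and \(\lambda\setminus\rho\) are single boxes. There is then one path of
each kind, through \(\lambda\cup\rho\) and \(\lambda\cap\rho\)
respectively. Both paths add the box \(\rho\setminus\lambda\), so the
entries agree. If \(\rho=\lambda\), the entries are
\(\sum_{u\in X(\lambda)}\varphi(u)\) and
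\(\sum_{u\in Y(\lambda)}\varphi(u)\).
\end{proof}

\section{Two commuting derivations}\label{sec:commutators}

Recall that \(\partial_+T=[\sU,T]\), \(\partial_-T=[T,\sL]\) and
\(\ad_D=\partial_++\partial_-\). The Jacobi identity gives
\[
 \partial_-\partial_+T-\partial_+\partial_-T=[[\sU,\sL],T]=[I,T]=0,
\]
so \(\partial_+\) and \(\partial_-\) commute.

\subsection{Mixed and pure commutators}

\begin{lemma}[The mixed commutator]\label{lem:mixed}
For every \(\psi\), one has \(\partial_-\partial_+\sQ_\psi=\sQ_{\Delta\psi}\).
\end{lemma}
\begin{proof}
By \eqref{eq:boxes},
\(Q_\psi(\lambda^+)-Q_\psi(\lambda)=\Delta\psi(c(\lambda^+/\lambda))\).
This says that \(\partial_+\sQ_\psi=\sU_{\Delta\psi}\). Now apply
Lemma~\ref{lem:updown}.
\end{proof}

For the pure powers we use the classical alternant form of the one-box
Pieri rule \cite[Chapter~I, Section~3]{Macdonald}. Lassalle
\cite[Section~4.2]{Lassalle} used related commutators, in finitely many
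variables, to produce content weights.

\begin{lemma}[The pure commutators]\label{lem:pure}
If \(j\ge1\) and \(\psi\) is a polynomial of degree at most \(j\), then
\(\partial_-^j\sQ_\psi=\partial_+^j\sQ_\psi=0\).
\end{lemma}
\begin{proof}
The two operators are transposes of each other, so we treat
\(\partial_-^j\sQ_\psi\). Let \(e_\lambda\) be the indicator function of
\(\lambda\); then \(\sL e_\lambda=\sum_{\lambda^+}e_{\lambda^+}\).
For \(n\ge1\), map finitely supported functions linearly to Laurent
polynomials in \(z_1,\ldots,z_n\) by
\[
 V_ne_\lambda=
 \begin{cases}
  \det\bigl(z_k^{\lambda_i-i}\bigr)_{1\le i,k\le n},&\ell(\lambda)\le n,\\
  0,&\ell(\lambda)>n.
 \end{cases}
\]
Put \(p=z_1+\cdots+z_n\) and \(\theta_k=z_k\,\partial/\partial z_k\). Then
\begin{equation}\label{eq:intertwine}
 V_n\sL=p\,V_n,\qquad
 V_n\sQ_\psi=\Bigl(\psi(-n)+\sum_{k=1}^n(\delta\psi)(\theta_k)\Bigr)V_n .
\end{equation}
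Indeed, all four sides kill \(e_\lambda\) when \(\ell(\lambda)>n\).
Otherwise, multiplying the determinant by \(p\) gives the sum, over
\(i\le n\), of the determinants with \(\lambda_i\) raised by one. Such a
determinant has two equal rows if row \(i\) has no addable box. This
proves the first identity. The second is \eqref{eq:rows}, because every
monomial of the determinant has the exponents \(\lambda_i-i\) in some
order.

For a polynomial \(\chi\) we have
\(\chi(\theta_k)z_k=z_k\chi(\theta_k+1)\), and hence
\([z_k^i\chi(\theta_k),p]=z_k^{i+1}(\delta\chi)(\theta_k)\).
Taking \(j\) commutators in \eqref{eq:intertwine} therefore gives
\[
 V_n\,\partial_-^j\sQ_\psi
 =\Bigl(\sum_{k=1}^nz_k^j\,(\delta^{j+1}\psi)(\theta_k)\Bigr)V_n=0 .
\]
If \(g\) has finite support and \(n\ge\ell(\rho)\), the coefficient of
\(\prod_iz_i^{\rho_i-i}\) in \(V_ng\) is \(g(\rho)\). As \(n\) is arbitrary,
every column of \(\partial_-^j\sQ_\psi\) is zero.
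\end{proof}

\subsection{The middle binomial term}

\begin{proposition}[The highest commutator]\label{prop:highest}
Let \(\psi=bz^d+\cdots\) be a polynomial of degree at most \(d\).
For \(i,j\ge0\) with \(i+j=d\),
\begin{equation}\label{eq:middle}
 \partial_+^i\partial_-^j\sQ_\psi=
 \begin{cases}d!\,b\,I,&i=j,\\0,&i\ne j.\end{cases}
\end{equation}
Consequently \(\ad_D^d\sQ_\psi=d!\,b\,a_dI\).
\end{proposition}
\begin{proof}
For \(i\ge j\), Lemma~\ref{lem:mixed} gives
\[
 \partial_+^i\partial_-^j\sQ_\psi=\partial_+^{i-j}\sQ_{\Delta^j\psi},
 \qquad \deg\Delta^j\psi\le d-2j=i-j .
\]
If \(i>j\), this is zero by Lemma~\ref{lem:pure}. If \(i=j\), then
\(\Delta^j\psi\) is the constant \(d!\,b\), and \(\sQ_1=I\). The case
\(i<j\) is symmetric. Finally, expand
\(\ad_D^d=(\partial_++\partial_-)^d\) by the binomial theorem.
\end{proof}

\begin{example}[The fourth corner power]
Here \(\Delta z^4=12z^2+2\) and \(\Delta^2z^4=24\), so
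\[
 \ad_D^4\sQ_{z^4}=(\partial_+^4+\partial_-^4)\sQ_{z^4}
   +4(\partial_+^2+\partial_-^2)\sQ_{12z^2+2}+6\,\sQ_{24}=144\,I .
\]
Since \(q_4=12C_2+q_2\) by \eqref{eq:boxes}, it follows that
\(D^4C_2=12\cdot\one\).
\end{example}

\section{Generating functions and products}\label{sec:products}

\subsection{The transfer formula}

This step is the usual Weyl relation. We include it for completeness,
following \cite[Section~3.1]{HX}. All exponentials are formal power series
with operator coefficients. If \([S,\sL]=I\), then
\(S\sL^r=\sL^rS+r\sL^{r-1}\) for \(r\ge1\), and so
\begin{equation}\label{eq:weyl}
 Se^{x\sL}=e^{x\sL}(S+xI).
\end{equation}
This applies to \(S=\sU\) and to \(S=D\).

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By \eqref{eq:weyl}, the series \(W=e^{x\sL}e^{xD}\) satisfies
\[
 W'=(\sL+D-xI)W=(\sU-(1+x)I)W,\qquad W(0)=I.
\]
These conditions determine its coefficients, and \(e^{-x-x^2/2}e^{x\sU}\)
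satisfies them too. Thus \(e^{x\sU}g=e^{x+x^2/2}e^{x\sL}e^{xD}g\).
Evaluate at \(\mu\), using
\[
 (\sU^ng)(\mu)=\sum_{|\lambda/\mu|=n}f^{\lambda/\mu}g(\lambda),\qquad
 (\sL^rh)(\mu)=\sum_{|\mu/\eta|=r}f^{\mu/\eta}h(\eta).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

The operator \(\Delta\) sends \(z^{k+2}\) to \((k+1)(k+2)z^k\) plus lower
terms. Hence for each \(k\ge0\) there is \(\Phi_k\in\Q[z]\) with
\begin{equation}\label{eq:Phi}
 \Delta\Phi_k=z^k,\qquad \Phi_k(0)=0,\qquad
 \Phi_k=\frac{z^{k+2}}{(k+1)(k+2)}+\text{lower terms}.
\end{equation}
For even \(k\) we replace \(\Phi_k\) by its even part, which has the same
properties. By \eqref{eq:boxes}, \(C_k=Q_{\Phi_k}\). Thus \(C_k\) is a
corner polynomial of weight at most \(k+2\), and
\begin{equation}\label{eq:content-symbol}
 \varepsilon_{2r+2}(C_{2r})=\frac{a_{2r+2}}{(2r+1)(2r+2)}
   =\frac{(2r)!}{(r+1)!^2}.
\end{equation}

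\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Since \(\ad_D\) is a derivation,
\begin{equation}\label{eq:leibniz}
 \frac{\ad_D^k(T_1\cdots T_s)}{k!}
 =\sum_{k_1+\cdots+k_s=k}
   \frac{\ad_D^{k_1}T_1}{k_1!}\cdots\frac{\ad_D^{k_s}T_s}{k_s!}.
\end{equation}
Take \(T_i=\sM_{q_{d_i}}\). By Proposition~\ref{prop:highest}, the \(i\)th
factor equals \(a_{d_i}I\) for \(k_i=d_i\), and therefore vanishes for
\(k_i>d_i\). The sum is thus \(\prod_ia_{d_i}\,I\) for \(k=\sum_id_i\), and
zero for larger \(k\). Summing over the monomials of \(A\) proves the
operator identities. Since \(D\one=0\), we have
\(D(T\one)=(\ad_DT)\one\) for every operator \(T\). Hence
\(D^kA=(\ad_D^k\sM_A)\one\), which gives the pointwise identities.

(ii) In \eqref{eq:P} with \(R=w\), degree \(m+w\) is reached only for
\(\eta=\varnothing\) and \(j=w\). The claims now follow from (i).

(iii) The weight-\((w+v)\) part of \(AB\) is the product of the
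weight-\(w\) part of \(A\) and the weight-\(v\) part of \(B\), so the
values multiply. Each \(Q_{\psi_i}\) has weight at most \(d_i\), and
\(\varepsilon_{d_i}(Q_{\psi_i})=b_ia_{d_i}\). Thus (i) gives \(D^dG\).
Since \(a_{d_i}=0\) for odd \(d_i\), Proposition~\ref{prop:highest} shows
that \(\ad_D^k\sQ_{\psi_i}=0\) whenever \(k>2\lfloor d_i/2\rfloor\).
The bound on \(\deg_DG\) follows from \eqref{eq:leibniz}.

(iv) Subtracting a constant from \(C_{2r}\) does not change
\eqref{eq:content-symbol}. Apply (i) and (iii), and note that the
resulting constant is nonzero.
\end{proof}

\section{Shifted parts and hook lengths}\label{sec:hooks}

It remains to bound the weights of the other two kinds of power sums.
Both bounds come from the row formula \eqref{eq:rows}. Put
\(\tau_\lambda(u)=1\) for \(u\in X(\lambda)\), \(\tau_\lambda(u)=-1\) for
\(u\in Y(\lambda)\), and \(\tau_\lambda(u)=0\) otherwise. Then
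\(Q_\psi(\lambda)=\sum_u\tau_\lambda(u)\psi(u)\) and
\(\tau_{\lambda'}(u)=\tau_\lambda(-u)\).

\begin{lemma}[Shifted parts]\label{lem:shifted}
For \(j\ge1\), the function \(\cR_j(\lambda)=p_j(\boldsymbol a_\lambda)\)
is a corner polynomial of weight at most \(2j+2\).
\end{lemma}
\begin{proof}
Let \(S_j\) be the polynomial of degree \(j+1\) with \(\delta S_j=z^j\) and
\(S_j(0)=0\). Formula \eqref{eq:rows}, with \(n=N=|\lambda|\) and
\(\psi(z)=S_j(z+N)\), gives
\[
 \cR_j(\lambda)=\sum_u\tau_\lambda(u)S_j(u+N).
\]
This is a fixed linear combination of the products \(N^iq_k\) with
\(i+k\le j+1\). Since \(N=q_2/2\), each has weight \(2i+k\le2j+2\).
\end{proof}

The next identity is equivalent to \cite[Lemma~8.1]{HX}. We obtain it by
applying the row formula to \(\lambda\) and then to \(\lambda'\).

\begin{lemma}[Hook sums over pairs of corners]\label{lem:hooks}
For \(r\ge0\),
\begin{equation}\label{eq:hook-pairs}
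 \cH_r(\lambda)=\frac12\sum_{u,v}\tau_\lambda(u)\tau_\lambda(v)\Phi_{2r}(u-v).
\end{equation}
Hence \(\cH_r\) is a corner polynomial of weight at most \(2r+2\), and
\(\varepsilon_{2r+2}(\cH_r)=\beta_r\).
\end{lemma}
\begin{proof}
Set \(\Psi(t)=\Phi_{2r}(t)\) for \(t\ge0\) and \(\Psi(t)=0\) for \(t\le0\).
On the integers, \(\Delta\Psi(t)\) equals \(t^{2r}\) for \(t\ge1\) and
vanishes for \(t\le-1\). Choose \(n\ge\max\{\lambda_1,\lambda'_1\}\), and put
\(u_i=\lambda_i-i\) and \(v_j=\lambda'_j-j\). The number \(u_i+v_j+1\) is
the hook length if \((i,j)\in\lambda\), and is at most \(-1\) otherwise.
As \(\Delta\Psi(t+1)=\delta^2\Psi(t)\), we get
\[
 \cH_r(\lambda)=\sum_{i,j=1}^n\delta^2\Psi(u_i+v_j)
 =\sum_u\tau_\lambda(u)\sum_{j=1}^n\delta\Psi(u+v_j)
 =\sum_{u,v}\tau_\lambda(u)\tau_{\lambda'}(v)\Psi(u+v).
\]
The last two equalities are \eqref{eq:rows} for \(\lambda\) and for
\(\lambda'\). Their boundary terms \(\delta\Psi(v_j-n)\) and \(\Psi(u-n)\)
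vanish, because \(v_j+1\le n\) and every corner content \(u\) is at most
\(\lambda_1\le n\). Now replace \(v\) by \(-v\), symmetrize in \(u\) and
\(v\), and use \(\Psi(t)+\Psi(-t)=\Phi_{2r}(t)\). This proves
\eqref{eq:hook-pairs}.

The double sum of \(\tau_\lambda(u)\tau_\lambda(v)(u-v)^k\) is
\(\sum_i(-1)^i\binom kiq_iq_{k-i}\), which has weight \(k\). For
\(k=2r+2\), its value at \(q_d=a_d\) is
\[
 \sum_{j=0}^{r+1}\frac{(2r+2)!}{j!^2(r+1-j)!^2}
 =\binom{2r+2}{r+1}\sum_{j=0}^{r+1}\binom{r+1}{j}^2=\binom{2r+2}{r+1}^2 .
\]
By \eqref{eq:Phi}, dividing this by \(2(2r+1)(2r+2)\) gives
\(\varepsilon_{2r+2}(\cH_r)\). The quotient equals \(\beta_r\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:stanley} and~\ref{thm:hook}]
On the three lists, \(p_j\) takes the values \(\cH_j\), \(C_j\) and
\(\cR_j\). We have shown that these are corner polynomials of weights at
most \(2j+2\), \(j+2\) and \(2j+2\). So \(g_F\) has weight at most
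\(\mathfrak w(F)\), and Theorems~\ref{thm:main} and~\ref{thm:transfer}
apply. The coefficients in \eqref{eq:P} are rational because \(g_F\) takes
rational values.

By Lemma~\ref{lem:hooks} and Theorem~\ref{thm:main}(iii), the product
\(F^{\mathrm h}\) has weight at most \(R\), and
\(\varepsilon_R(F^{\mathrm h})=\prod_i\beta_{r_i}\ne0\).
Theorem~\ref{thm:main}(i) finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Formula \eqref{eq:middle} controls \(\partial_+\) and \(\partial_-\)
separately, whereas the Gelfand measure needs only their sum. Keeping them
apart recovers the Plancherel theorem from which the subject started.

\begin{corollary}[Plancherel averages; \cite{StanleyHooks,Olshanski}]
Let \(A\) be a corner polynomial of weight at most \(w\), for instance
\(A=g_F\) with \(w=\mathfrak w(F)\). Then
\(\langle A\rangle_n=\frac1{n!}\sum_{\lambda\vdash n}(f^\lambda)^2A(\lambda)\)
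is a polynomial in \(n\) of degree at most \(w/2\).
\end{corollary}
\begin{proof}
By \eqref{eq:middle} and the Leibniz rule,
\(\partial_+^i\partial_-^j\sM_A=0\) for \(i+j>w\). Hence
\[
 e^{t\partial_-}e^{s\partial_+}\sM_A
 =e^{-t\sL}e^{s\sU}\sM_Ae^{-s\sU}e^{t\sL}
 =e^{-st}\,e^{-t\sL}e^{s\sU}\sM_Ae^{t\sL}e^{-s\sU}
\]
is a polynomial in \(s,t\) of total degree at most \(w\). The second
equality uses \eqref{eq:weyl}. Row \(\varnothing\) of \(\sL\) and column
\(\varnothing\) of \(\sU\) are zero, so the \((\varnothing,\varnothing)\)
entry is \(e^{-st}\sum_n\langle A\rangle_n(st)^n/n!\). This series must
therefore have the form \(\sum_{k\le w/2}b_k(st)^k\), and then
\(\langle A\rangle_n=\sum_{k\le w/2}b_k\,k!\binom nk\).
\end{proof}

Content-weighted raising and lowering operators also exist for Jack
polynomials; see \cite{Thibon} for a recent account. Our proof of
Lemma~\ref{lem:pure} relies on alternants and does not cover that case.
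It would be interesting to have an equally short argument there.

\section*{Declarations}
This manuscript was written by Claude, an AI model.

\end{document}
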